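\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
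\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}

\title{Exceptional collections and\\ flat families of $G$-constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite small subgroup of $\GL_2(\bC)$. We show that the derived category of every fine moduli space of stable $G$-constellations, embedded by its universal family, has a semiorthogonal complement generated by an exceptional collection of sheaves. The case of the $G$-Hilbert scheme confirms an expectation of Ishii and Ueda. The result extends to all finite subgroups, with one affine line for each conjugacy class of pseudo-reflections. We also show that the collection cannot always be made strong, and that the statement is false for arbitrary fully faithful functors from a resolution.
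\end{abstract}

\section{Introduction}

Let $G$ be a finite subgroup of $\GL_2(\bC)$. Put $S=\bC[x,y]$, $R=S^G$, $X=\Spec R$ and $\Lambda=S\rtimes G$, so that $\coh[\bA^2/G]=\module\Lambda$. The group is \emph{small} if it contains no pseudo-reflections. In that case the $G$-Hilbert scheme is the minimal resolution $Y$ of $X$, and its universal subscheme defines a fully faithful functor
$$
 \Phi: D^b\coh Y\to D^b\coh[\bA^2/G]
$$
by \cite{Is02}. It is an equivalence when $G\subset\SL_2(\bC)$ \cite{KV,BKR}. In general its image is generated by the modules $S\otimes\rho$ with $\rho$ special in the sense of Wunram \cite{Wu}; see \cite[Proposition 1.1]{IU}.

Ishii and Ueda proved that the complement of this image has a full exceptional collection when $G$ is cyclic. Their main theorem \cite[Theorem 1.3]{IU} treats all small groups, but with $\Phi$ replaced by a functor built from an iterated Hilbert scheme. They expected the result to hold for $\Phi$ itself. This is true, and the collection can be taken to consist of sheaves:

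\begin{theorem}\label{th:hilb}
Let $G$ be a finite small subgroup of $\GL_2(\bC)$. The non-special irreducible representations have an ordering $\rho_1,\dots,\rho_n$ with the following property. Let $E_i$ be the largest quotient of $S\otimes\rho_i$ that contains no irreducible representations other than $\rho_1,\dots,\rho_i$. Then $(E_1,\dots,E_n)$ is an exceptional collection, and
$$
 D^b\coh[\bA^2/G]=\langle E_1,\dots,E_n,\Phi(D^b\coh Y)\rangle .
$$
\end{theorem}

This is a case of a statement about all finite groups and all flat families. By a \emph{resolution} we mean a proper morphism $Y\to X$ from a smooth surface which is an isomorphism over $X\setminus\{0\}$. A \emph{flat family of $G$-constellations} on $Y$ is a vector bundle $\cE$ with an $\cO_Y$-linear action of $\Lambda$ extending that of $R$, whose fibers are the regular representation of $G$. It defines a functor
$$
 \Phi_\cE=R\Gamma(Y,\cE\otimes-):D^b\coh Y\to D^b\coh[\bA^2/G].
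$$
For every generic stability parameter $\theta$, the moduli space $\mathcal M_\theta$ of $\theta$-stable $G$-constellations is a resolution, and its universal family gives a fully faithful functor \cite[Theorem 2.5]{Is20}. The resolutions which arise in this way are those dominated by the maximal resolution \cite{Is20,Ni}.

\begin{theorem}\label{th:main}
Let $G$ be any finite subgroup of $\GL_2(\bC)$, and let $m$ be the number of conjugacy classes of pseudo-reflections in $G$. Let $Y$ be a resolution with $r$ exceptional curves, and let $\cE$ be a flat family of $G$-constellations on $Y$ such that $\Phi_\cE$ is fully faithful. For instance, $\cE$ can be the universal family on $\mathcal M_\theta$ for any generic $\theta$. Put $n=|\operatorname{Irr}G|-r-1$.
\begin{enumerate}
\item There is a homomorphism $\Lambda\to B$ to an algebra of global dimension at most two which identifies $D^b\module B$ with the right orthogonal of the image of $\Phi_\cE$.
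\item There are sheaves $E_1,\dots,E_n$ with $\Ext^{>0}(E_i,E_i)=0$ and a semiorthogonal decomposition
$$
 D^b\coh[\bA^2/G]=\langle E_1,\dots,E_n,\Phi_\cE(D^b\coh Y)\rangle .
$$
For exactly $m$ indices one has $\End E_i\cong\bC[t]$, so that $\langle E_i\rangle\cong D^b\coh\bA^1$. The other $E_i$ are exceptional.
\item If $G$ is small, then $B$ is a finite-dimensional quasi-hereditary algebra with standard modules $E_1,\dots,E_n$.
\end{enumerate}
\end{theorem}

For groups with pseudo-reflections, decompositions of this shape are due to Kawamata \cite{Ka16}, who went on to treat $\GL_3(\bC)$ \cite{Ka18}. Reflection groups are studied further in \cite{B+,IN,Kr}. Those works, like \cite{IU}, construct particular embeddings. In Theorem \ref{th:main} the family is arbitrary, and the proof uses neither a factorization into elementary birational maps nor the classification of the groups. It has two steps:
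\begin{enumerate}
\item Flatness implies that the projection of $\Lambda$ to the complement is a sheaf $B$. This sheaf is an algebra, and it inherits global dimension at most two from $\Lambda$.
\item Dlab and Ringel \cite[Theorem 2]{DR} showed that finite-dimensional algebras of global dimension two are quasi-hereditary, and K\"onig and Wiedemann \cite{KW} proved an analog for orders. We adapt the argument to algebras supported on curves.
\end{enumerate}

Theorem \ref{th:hilb} also removes the cyclicity hypothesis from \cite[Proposition 8.1]{IU}:

\begin{corollary}\label{cor:global}
Let $\cZ$ be the canonical stack of a surface $Z$ with quotient singularities, and let $Y$ be the minimal resolution of $Z$. The integral functor $D^b\coh Y\to D^b\coh\cZ$ defined by the structure sheaf of $(Y\times_Z\cZ)_{\mathrm{red}}$ is fully faithful, and the right orthogonal of its image has a full exceptional collection of sheaves.
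\end{corollary}

Two further strengthenings suggest themselves. One could ask for a strong collection, or allow every fully faithful functor. Both fail.

\begin{theorem}\label{th:strong}
Let $G$ be small. If the right orthogonal of the image of $\Phi$ has a full strong exceptional collection, then the trace ideal of $\omega_R$ contains the maximal ideal of the origin. This condition fails for the product of the binary tetrahedral group and the group $\mu_k$ of scalars, whenever $k\ge7$ is prime to $6$.
\end{theorem}

\begin{theorem}\label{th:counter}
Let $G=\langle\frac1{24}(1,19)\rangle$, and let $Y$ be the maximal resolution of $\bA^2/G$. There is a semiorthogonal decomposition
$$
 D^b\coh[\bA^2/G]=\langle\cA',\cB'\rangle
$$
into admissible subcategories such that $\cB'\cong D^b\coh Y$ and $\cA'$ has no full exceptional collection.
\end{theorem}

The surface in Theorem \ref{th:counter} is a moduli space $\mathcal M_\theta$, so Theorem \ref{th:main} applies to it as well. Hence the existence of a full exceptional collection in the complement depends on the embedding. We do not know whether an example of this kind exists with $Y$ minimal.

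The proof of Theorem \ref{th:counter} starts from a subcategory of rank two with skew-symmetric Euler form. It is modeled on Bondal's example in \cite{Ku}, and its location in a root stack was suggested by \cite{LP}. After a sequence of mutations, the obstruction comes from the classical fact that $O_4^+(\bF_2)$ is not generated by transvections. A related obstruction for fibered knots appears in \cite{MM}.

Sections \ref{sc:flat} and \ref{sc:gldim} contain the two steps above. Theorems \ref{th:hilb} and \ref{th:main} and Corollary \ref{cor:global} are deduced in Section \ref{sc:proof}. Theorem \ref{th:strong} is proved in Section \ref{sc:strong}, and Theorem \ref{th:counter} in Sections \ref{sc:model}--\ref{sc:counter}.

\section{The complement of a flat family}\label{sc:flat}

We keep the assumptions of Theorem \ref{th:main}. The functor $\Phi_\cE$ has the left adjoint $\Phi^L=\cE^\vee\otimes^{\mathbb L}_\Lambda-$. Let $\omega=\Hom_R(S,\omega_R)$ be the equivariant canonical module of $S$, and put $\mathbb D=\RHom_R(-,\omega_R)$. Grothendieck duality gives
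\begin{align*}
 \mathbb D\RHom_Y(F,F')&\cong\RHom_Y(F',F\otimes\omega_Y),\\
 \mathbb D\RHom_\Lambda(M,M')&\cong\RHom_\Lambda(M',M\otimes_S\omega).
\end{align*}
Hence $\Phi_\cE$ has the right adjoint
\begin{equation}\label{eq:right}
 \Phi^R(M)=\Phi^L(M\otimes_S\omega^{-1})\otimes\omega_Y .
\end{equation}
These functors have finite cohomological amplitude and commute with localization on $X$. Let $\cA=\ker\Phi^R$ be the right orthogonal of the image of $\Phi_\cE$.

\begin{proposition}\label{pr:B}
There is a homomorphism $\Lambda\to B$ of finite $R$-algebras such that restriction of scalars is an equivalence $D^b\module B\to\cA$. The global dimension of $B$ is at most two.
\end{proposition}

\begin{proof}
Define $B\in\cA$ by the triangle
$$
 \Phi_\cE\Phi^R\Lambda\to\Lambda\to B .
$$
The module $\Lambda\otimes_S\omega^{-1}$ is projective, so $\Phi^R\Lambda$ is a vector bundle by \eqref{eq:right}. Thus $\Phi_\cE\Phi^R\Lambda$ is the cohomology complex of a vector bundle on $Y$. It lies in degrees $0$ and $1$, and its $H^0$ is torsion-free over $R$.

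At the generic point of $X$, the algebra $\Lambda$ is a matrix algebra and $\cE$ is its simple module, so the first arrow of the triangle is an isomorphism there. It is therefore injective on $H^0$. This shows that $B$ is concentrated in degree zero.

For $M\in\cA$ the triangle gives
\begin{equation}\label{eq:corep}
 \Hom(B,M[i])\cong\Hom(\Lambda,M[i])=H^i(M).
\end{equation}
In particular $B\cong(\End B)^{\mathrm{op}}$ is an algebra, and the projection functor to $\cA$ makes $\Lambda\to B$ an algebra homomorphism. By \eqref{eq:corep}, the action of $\Lambda$ on the cohomology of any object of $\cA$ extends to $B$.

A finitely generated $B$-module has a resolution by finite free $B$-modules. Since $\Phi^R$ kills $B$ and has finite amplitude, every such module lies in $\cA$. For $M,N\in\module B$, the map
$$
 \Ext^i_B(M,N)\to\Ext^i_\Lambda(M,N)
$$
is bijective when $M=B$ by \eqref{eq:corep}, and hence for every $M$ by taking a free resolution. Restriction is therefore fully faithful. Its image contains the cohomology modules of all objects of $\cA$, so it equals $\cA$. The last assertion follows because $\Lambda$ has global dimension two.
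\end{proof}

If $\ell\subset\bA^2$ is the fixed line of a pseudo-reflection, let $G_\ell$ be its stabilizer and $I_\ell$ its pointwise stabilizer. The group $G_\ell$ is diagonalizable. It follows that $m=\sum(|I_\ell|-1)$, where the sum runs over the $G$-orbits of such lines.

\begin{lemma}\label{lm:generic}
The algebra $B$ is supported on the union of the origin and the images of these lines. If $\fp$ is the generic point of the image of $\ell$, then $B_\fp$ has $|I_\ell|-1$ simple modules, each with endomorphism field $\bC(\ell/G_\ell)$.
\end{lemma}

\begin{proof}
Let $\fp$ be a point of $X$ other than the origin. Then $\cE_\fp$ is a Cohen--Macaulay $S_\fp$-module of rank one. So it is invertible, and it is projective over $\Lambda_\fp$ by averaging. The defining triangle shows that $B_\fp$ is the quotient of $\Lambda_\fp$ by the trace ideal of $\cE_\fp$. Where $G$ acts freely, $\Lambda_\fp=\End_{R_\fp}\cE_\fp$ and $B_\fp=0$.

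At the generic point of the image of $\ell$, the simple $\Lambda_\fp$-modules are induced from $\bC(\ell)\otimes\psi$, where $\psi$ is a character of $G_\ell$. They are classified by $\psi|_{I_\ell}$, and their endomorphism field is $\bC(\ell)^{G_\ell}$. Since $\cE_\fp$ has rank one, exactly one of them is a quotient of $\cE_\fp$. The others are the simple $B_\fp$-modules.
\end{proof}

\section{Algebras of global dimension two}\label{sc:gldim}

Over a ring of global dimension at most two, the kernel of a map between projective modules is projective. The following consequence is the argument of Dlab and Ringel \cite{DR}.

\begin{lemma}\label{lm:DR}
Let $C$ be a noetherian ring of global dimension at most two which has a non-zero projective module of finite length. Let $P$ be an indecomposable one of minimal Loewy length. Then $O=\End P$ is a division ring, equal to the endomorphism ring of the simple top of $P$, and the evaluation map $P\otimes_O\Hom(P,C)\to C$ is injective.
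\end{lemma}

\begin{proof}
A projective submodule of $\operatorname{rad}(P^{\oplus k})$ has smaller Loewy length than $P$, and so is zero. The kernel of a non-zero endomorphism of $P$ is such a submodule. Hence $O$ is a division ring, and its surjection onto the endomorphism ring of the top is bijective.

The kernel $Q$ of the evaluation map is projective and satisfies $\Hom(P,Q)=0$. So the top of $P$ is not a composition factor of $Q$. Thus $Q$ lies in the radical, and $Q=0$.
\end{proof}

\begin{proposition}\label{pr:peel}
Let $C\neq0$ be a quotient algebra of $B$ of global dimension at most two. There is a non-zero finitely generated projective $C$-module $P$ such that $O=\End P$ is $\bC$ or $\bC[t]$, and the trace ideal $I$ of $P$ is a direct sum of copies of $P$. The algebra $C/I$ has global dimension at most two, and
$$
 D^b\module C=\langle D^b\module C/I,\ P\otimes_OD^b\module O\rangle .
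$$
\end{proposition}

\begin{proof}
Suppose first that $C$ has a non-zero submodule of finite length. Choose $f\in R$ which vanishes at the closed associated points of $C$ and at no other associated point. For large $N$, the kernel of $f^N:C\to C$ is a non-zero projective module of finite length. Lemma \ref{lm:DR} gives $P$, with $O=\bC$.

Otherwise $C$ embeds in its localization $C'=\prod_\fp C_\fp$, where $\fp$ runs over the generic points of the curves in its support. Lemma \ref{lm:DR} applied to $C'$ gives a direct summand $Q$ of some $C_\fp$. By Lemma \ref{lm:generic} we have $\End Q=\bC(\ell/G_\ell)$. The integral closure of the image of $R$ in this field is $O=\bC[\ell/G_\ell]\cong\bC[t]$.

The module $P_0=Q\cap C$ is the kernel of an endomorphism of $C$, obtained from an idempotent of $C'$ by clearing denominators. So it is projective. Let $t_1=1,t_2,\dots,t_k$ generate $O$ over $R$, and choose $s\in R\setminus\fp$ with $st_jP_0\subset P_0$ for all $j$. Then
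$$
 P=\{v\in Q\mid Ov\subset P_0\}
$$
is isomorphic to the kernel of
$$
 P_0^{\oplus(k+1)}\to P_0^{\oplus k},\qquad (v,v_1,\dots,v_k)\mapsto(st_jv-sv_j)_j .
$$
Thus $P$ is projective, and it contains $sP_0$. Its endomorphism ring is a finite $R$-algebra between $O$ and $\End Q$, so it equals $O$. The $O$-module $\Hom(P,C)$ is torsion-free, hence free. The evaluation map $P\otimes_O\Hom(P,C)\to C$ is injective after localization by Lemma \ref{lm:DR}, and its source embeds in its localization. So it is injective.

In both cases $I$ is a direct sum of copies of $P$. The $C/I$-modules are the $C$-modules $N$ with $\Hom(P,N)=0$, and they satisfy $\RHom_C(C/I,N)=N$. As in Proposition \ref{pr:B}, it follows that $D^b\module C/I$ embeds fully faithfully with image $P^\perp$, and that $C/I$ has global dimension at most two. Finally, $P\otimes_O-$ is fully faithful with right adjoint $\Hom(P,-)$.
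\end{proof}

\section{Proofs of Theorem \ref{th:hilb} and Theorem \ref{th:main}}\label{sc:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part 1 is Proposition \ref{pr:B}. Apply Proposition \ref{pr:peel} to $B$, then to $B/I$, and so on. The process stops since $B$ is noetherian. Let $E_n,E_{n-1},\dots,E_1$ be the modules $P$ in order of appearance. They give the decomposition in part 2.

Each $\langle E_i\rangle$ has Grothendieck group $\mathbb Z$. The groups $K_0(\Lambda)$ and $K_0(Y)$ have ranks $|\operatorname{Irr}G|$ and $r+1$, which gives the value of $n$. A step with $O=\bC[t]$ removes exactly one of the simple modules counted in Lemma \ref{lm:generic}, and a step with $O=\bC$ removes none. So there are $m$ steps of the first kind.

If $G$ is small, then $B$ is finite-dimensional by Lemma \ref{lm:generic}, and the ideals just constructed form a heredity chain with standard modules $E_i$.
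\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hilb}]
Let $e\in\bC G$ be the sum of the central idempotents of the special representations. By \cite[Proposition 1.1]{IU}, a $\Lambda$-module lies in $\cA$ if and only if it is killed by $e$. Both $B$ and $\Lambda/\Lambda e\Lambda$ corepresent the forgetful functor on these modules, so
\begin{equation}\label{eq:BHilb}
 B=\Lambda/\Lambda e\Lambda .
\end{equation}
Write the top of $E_i$ as $\cO_0\otimes\rho_i$. By construction, $E_i$ is its projective cover among the $\Lambda$-modules containing only $\rho_1,\dots,\rho_i$. This is the stated quotient of $S\otimes\rho_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
The proof of \cite[Proposition 8.1]{IU} identifies the kernel, \'etale locally on $Z$, with the universal subscheme of a $G$-Hilbert scheme. It deduces that the functor is fully faithful and that the complement is the direct sum of the local complements at the singular points. Cyclicity enters only through the existence of full exceptional collections in these local complements, which Theorem \ref{th:hilb} now provides.
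\end{proof}

\section{Strong exceptional collections}\label{sc:strong}

The relation between the trace of $\omega_R$ and annihilators of $\Ext$ used below is due to Dao, Kobayashi and Takahashi \cite{DKT}. Rings satisfying the condition in Theorem \ref{th:strong} are called nearly Gorenstein; see \cite{MOWY} for the classification among quotient singularities.

\begin{proof}[Proof of Theorem \ref{th:strong}]
The endomorphism algebra of a strong exceptional collection is directed, so its center is reduced. The center is a derived invariant \cite{Ri}. Under the hypothesis, therefore, the algebra \eqref{eq:BHilb} has no non-zero central nilpotent elements.

Let $f\in R$ vanish at the origin. Its image in $B$ is central and nilpotent, so $f\in\Lambda e\Lambda$. Multiplication by $f$ on $S$ then factors through a sum of copies of $eS$. The module $eS$ is a sum of special modules, and these satisfy $\Ext^1_R(-,R)=0$ \cite[Theorem 2.7]{IW}. Every maximal Cohen--Macaulay module $N$ is a summand of a sum of copies of $S$. Hence $f$ kills $\Ext^1_R(N,R)$ for all such $N$.

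Applying $\Hom_R(-,\omega_R)$ to a surjection $R^{\oplus a}\to\omega_R$ gives an exact sequence
$$
 0\to R\to\omega_R^{\oplus a}\to N\to0
$$
with $N$ maximal Cohen--Macaulay. Since $f$ kills its class, the map $f:R\to R$ factors through $\omega_R^{\oplus a}$. So $f$ lies in the trace ideal.

Now let $G=\mu_k\times T$ as in the statement. This group is small, because the eigenvalues of elements of the binary tetrahedral group $T$ have order dividing $12$. The ring $S^T$ is generated in degrees $6$, $8$ and $12$, so it is non-zero precisely in the even degrees other than $2$, $4$ and $10$. The modules $R$, $\omega_R$ and $\Hom_R(\omega_R,R)$ are its parts of degree congruent to $0$, $-2$ and $2$ modulo $2k$. The trace ideal is the product of the last two, and lies in degrees at least $(2k-2)+(2k+2)=4k$. But $R$ is non-zero in degree $2k$.
\end{proof}

\section{A crepant model of $\frac1{24}(1,19)$}\label{sc:model}

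In the rest of the paper $G=\langle\frac1{24}(1,19)\rangle$. The surface $X$ is the toric surface of the cone spanned by $(5,1)$ and $(1,5)$. Its minimal resolution $Y_0$ is a chain of type $[2,2,2,3,2,2,2]$. The maximal resolution $Y$ has the additional rays $(3,2)$ and $(2,3)$. It is the blow-up $\varphi:Y\to Y_0$ at the two torus-fixed points of the $(-3)$-curve.

Let $\cZ$ be the toric stack with ray generators $(5,1),(2,1),(1,2),(1,5)$. It has two complete curves $D_1,D_2$, which meet at a point $o$ of type $\frac13(1,1)$. Each $D_i$ contains one more stacky point $o_i$, of type $\frac13(1,2)$. Let $\pi:\cX\to\cZ$ be obtained by taking square roots along $D_1$ and $D_2$, and let $\tilde D_i$ be the reduced preimage of $D_i$.

The ray generators $(5,1),(4,2),(2,4),(1,5)$ of $\cX$ are collinear. Log crepant toric divisorial contractions induce derived equivalences of the associated stacks \cite[Theorem 4.2]{Ka05}. Contracting the two curves in turn gives
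$$
 D^b\coh\cX\cong D^b\coh[\bA^2/G].
$$

The right adjoint $\pi^!=\pi^*(-)\otimes\cO(\tilde D_1+\tilde D_2)$ of $\pi_*$ is fully faithful. Let $\cW$ be the right orthogonal of its image. Two applications of the root stack formula \cite[Theorem 1.6]{IU} decompose $\cW$ into the derived categories of weighted projective lines with weights $(3,6)$ and $(3,3)$. In particular, $\cW$ has a full exceptional collection of length $15$.

Each $\tilde D_i$ is a $\mu_2$-gerbe over a weighted projective line with weights $(3,6)$. By the same formula, pull-back to the gerbe followed by push-forward embeds the derived category of this line in $\cW$. We denote the images of the exceptional collection
$$
 \bigl(\cO,\ \cO(\mathrm{pt}),\ \cO/\cO(-o_i),\ \cO(-o_i)/\cO(-2o_i)\bigr),
$$
where $\mathrm{pt}$ is an ordinary point, by $(C_1,C_1',F_1,F_2)$ for $i=1$ and by $(C_2,C_2',F_3,F_4)$ for $i=2$.

Take coordinates $x,y$ on the chart of $\cX$ over $o$, with $\tilde D_1=\{y=0\}$ and $\tilde D_2=\{x=0\}$. Sheaves on this chart are $\bC[x,y]$-modules graded by the group of Laurent monomials modulo the relations $x^6=1$ and $x^2=y^2$. The functor $\pi_*$ takes the part of degrees $1,x^2,x^4$. Membership in $\cW$ means that the part of degrees $xy,x^3y,x^5y$ vanishes.

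The following table lists cyclic modules $M$ on this chart. Its last column is the complex which computes $\RHom(M,N)$ on the chart for a sheaf $N\in\cW$. It comes from the Koszul resolution of $M$.
$$
\begin{array}{c|c|c|l}
 M&\text{annihilator}&\text{degree of generator}&\RHom(M,N)\\ \hline
 A_1&(x,y)&y^3&N_{y^3}\xrightarrow{y}N_{x^4}\xrightarrow{x}N_{x^5}\\
 A_2&(x^5,y)&1&N_1\xrightarrow{(x^5,y)}N_{x^5}\oplus N_y\\
 A_3&(x,y)&y&N_y\xrightarrow{y}N_{x^2}\xrightarrow{x}N_{x^3}\\
 A_4&(x,y)&x^3&N_{x^3}\xrightarrow{x}N_{x^4}\xrightarrow{y}N_{y^5}\\
 A_5&(x,y^5)&1&N_1\xrightarrow{(x,y^5)}N_x\oplus N_{y^5}\\
 M_j\ (j=0,1)&(xy,\,x^2-y^2)&x^{2j}&N_{x^{2j}}\xrightarrow{x^2-y^2}N_{x^{2j+2}}\\
 C_1,\ C_1'&(y)&1&N_1\xrightarrow{y}N_y\\
 C_2,\ C_2'&(x)&1&N_1\xrightarrow{x}N_x
\end{array}
$$
Substituting these modules for $N$ shows that
\begin{equation}\label{eq:13}
 (C_1,C_1',F_1,F_2,C_2,C_2',F_3,F_4,A_1,\dots,A_5)
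\end{equation}
is an exceptional collection. For $i<j$, the space $\Ext^*(A_i,A_j)$ is one-dimensional if $j=i+1$ and zero otherwise. The sheaves $M_0,M_1$ are orthogonal to \eqref{eq:13} on both sides, and
$$
 \chi(M_j,M_j)=0,\qquad\chi(M_1,M_0)=-\chi(M_0,M_1)=1 .
$$
Let $\cK$ be the right orthogonal of \eqref{eq:13} in $\cW$. Its Grothendieck group is free of rank two, so $M_0,M_1$ is a basis.

On $\cZ$, let $s_0,s_1,s_2$ be the simple sheaves at $o$ of degrees $1,x^2,x^4$. Put $d_i=\cO_{D_i}$ and $f_j=\pi_*F_j$. Corollary \ref{cor:global} here reads $D^b\coh\cZ=\langle s_2,\Phi(D^b\coh Y_0)\rangle$. Define
$$
 V=\pi^!s_2,\qquad \cB=\langle A_2,A_5,\pi^!\Phi(D^b\coh Y_0)\rangle .
$$

\begin{proposition}\label{pr:start}
One has $\cB\cong D^b\coh Y$ and
\begin{equation}\label{eq:start}
 D^b\coh\cX=\langle\cK,V,C_1,C_1',F_1,F_2,C_2,C_2',F_3,F_4,A_1,L_{A_2}A_3,A_4,\cB\rangle,
\end{equation}
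where $L$ denotes left mutation.
\end{proposition}

\begin{proof}
The functor $\pi_*$ kills $A_1,A_3,A_4$. It sends $A_2,A_5$ to the two torus-fixed clusters at $o$, which are the images under $\Phi$ of the two centers of $\varphi$. These clusters and the sheaves $d_i$ have local free resolutions with generators in degrees $1$ and $x^2$ only. Hence $\RHom(M,V)=\RHom(\pi_*M,s_2)=0$ for every $M$ in \eqref{eq:13}. So $V$ can be moved next to $\cK$. Moving $A_2$ to the right then gives \eqref{eq:start}.

The objects $A_2,A_5$ are exceptional and mutually orthogonal. The left adjoint of $\pi^!\Phi$ sends them to the structure sheaves of the centers of $\varphi$. The same description applies to Orlov's blow-up decomposition \cite{Or}, written as
$$
 D^b\coh Y=\langle\cO_{e}(-2)[1],\ \cO_{e'}(-2)[1],\ \varphi^!D^b\coh Y_0\rangle,
$$
where $e,e'$ are the exceptional curves of $\varphi$. A dg-enhanced category with a semiorthogonal decomposition is determined by the components and the gluing bimodule \cite[Proposition 4.10]{KL}. In both cases the bimodule is corepresented by the same two skyscraper sheaves. Therefore $\cB\cong D^b\coh Y$.
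\end{proof}

\section{Mutations modulo two}\label{sc:mod2}

Let $\cD_c\subset D^b\coh\cX$ consist of the objects supported on $\tilde D_1\cup\tilde D_2$. All components of \eqref{eq:start} other than $\cB$ are saturated and lie in $\cD_c$. Projection functors are $R$-linear, so they preserve $\cD_c$. It follows from \cite{BK} and Serre duality that all components remain admissible under mutations. We may therefore mutate freely.

Let $K$ be the quotient of $K_0(\cD_c)\otimes\bF_2$ by the radical of $\chi$; the left and right radicals agree by Serre duality. We use the same symbol for an object and its class. Put
$$
 q(\alpha)=\chi(\alpha,\alpha),\qquad \alpha\cdot\beta=\chi(\alpha,\beta)+\chi(\beta,\alpha).
$$
A vector is \emph{singular} if $q$ vanishes on it.

For an admissible subcategory $\cC$, let $K_\cC\subset K$ be spanned by $\cC\cap\cD_c$. The form $\chi$ is non-degenerate on $K_\cC$ by adjunction. Following Wall \cite{Wa}, define $t_\cC(\alpha)=\alpha+\alpha'$, where $\alpha'\in K_\cC$ is determined by
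$$
 \chi(\gamma,\alpha')=\gamma\cdot\alpha\qquad\text{for all }\gamma\in K_\cC .
$$
Taking $\gamma=\alpha'$ shows that $t_\cC$ preserves $q$. The definition also gives
\begin{equation}\label{eq:wall}
 t_{\langle\cC,\cC'\rangle}=t_\cC t_{\cC'},\qquad K_{L_\cC\cC'}=t_\cC K_{\cC'},\qquad t_{L_\cC\cC'}=t_\cC t_{\cC'}t_\cC^{-1}
\end{equation}
for a semiorthogonal pair $\langle\cC,\cC'\rangle$. An exceptional object of class $\gamma$ gives the transvection $T_\gamma(\alpha)=\alpha+(\alpha\cdot\gamma)\gamma$. We write $\kappa=t_\cK$ and $\tau=t_\cB$.

We now compute these forms. Modulo two, the Euler form on $\cZ$ satisfies
$$
 \chi(s_i,s_{i+j})=1,0,1,\qquad\chi(d_i,s_j)=1,1,0,\qquad\chi(s_j,d_i)=0,1,1
$$
for $j=0,1,2$ respectively. On the span of the $d_i$ and $f_j$ it is alternating, and the non-zero values are on the pairs $\{d_1,f_1\}$, $\{f_1,f_2\}$, $\{d_2,f_3\}$ and $\{f_3,f_4\}$. These values come from local Koszul resolutions, except for $\chi(d_i,d_i)=2$. That one follows from $\cO_{D_i}(D_i)\cong\cO_{D_i}(-o_i-2o)$.

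We write $s_j,d_i,f_j$ also for their images under $\pi^!$. The class of a general point lies in the radical of $\chi$. Modulo this class, $\pi_*$ acts by
$$
 C_i,C_i'\mapsto d_i,\qquad F_j\mapsto f_j,\qquad A_i\mapsto0,\qquad M_j\mapsto s_j+s_{j+1}.
$$
The space $K$ is spanned by \eqref{eq:13} together with $M_0,M_1,V,s_1,d_i,f_j$. By adjunction and the table in Section \ref{sc:model}, the pairs of generators with $\alpha\cdot\beta=1$ are exactly the following:
\begin{equation}\label{eq:graph}
\begin{array}{l|l@{\qquad}l|l}
 \alpha&\beta&\alpha&\beta\\ \hline
 C_1,\ C_1'&F_1,\ f_1,\ A_2,\ A_3,\ s_1&F_1&F_2,\ f_2,\ d_1\\
 C_2,\ C_2'&F_3,\ f_3,\ A_5,\ s_1&F_2&f_1\\
 V&M_0,\ M_1,\ s_1,\ d_1,\ d_2&F_3&F_4,\ f_4,\ d_2\\
 M_0&s_1,\ d_1,\ d_2&F_4&f_3\\
 A_i\ (i\le4)&A_{i+1}&&
\end{array}
\end{equation}
The generators $M_j,d_i,f_j$ are singular, and the others have $q=1$.

Let $\bar K$ be the quotient of $K$ by the radical of the form $\alpha\cdot\beta$. Put
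\begin{gather*}
 a_+=s_1,\quad b_+=V,\quad a_-=s_1+M_1,\quad b_-=V+M_0+M_1,\quad c_\pm=a_\pm+b_\pm,\\
 \epsilon_1=F_1+f_1,\quad\epsilon_2=F_2,\quad\epsilon_3=F_3+f_3,\quad\epsilon_4=F_4,\\
 h=A_1+A_3+A_5,\qquad u=C_1+b_++b_-+\epsilon_2 .
\end{gather*}
We call a plane \emph{anisotropic} if $q=1$ on its three non-zero vectors.

\begin{lemma}\label{lm:blocks}
The form $q$ descends to $\bar K$, which is the orthogonal sum of the non-degenerate subspaces
\begin{align*}
 U_0&=\Span(a_+,b_+)\oplus\Span(a_-,b_-),&U_1&=\Span(\epsilon_1,\epsilon_2,f_1,f_2),\\
 U_2&=\Span(\epsilon_3,\epsilon_4,f_3,f_4),&U_3&=\Span(A_1,\dots,A_5,u).
\end{align*}
The two planes in $U_0$ are anisotropic and orthogonal. The map $\kappa$ exchanges the subscripts $\pm$ and fixes $U_1,U_2,U_3$ pointwise. The map $\tau$ acts as $T_{a_+}$ on $U_0$ and as $T_{A_2}T_{A_5}T_h$ on $U_3$. It fixes each $f_j$ and sends $\epsilon_j$ to $\epsilon_j+f_j$.
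\end{lemma}

\begin{proof}
By \eqref{eq:graph}, the vectors
$$
 C_i+C_i',\quad h+s_1+d_1+f_2,\quad d_1+f_2+d_2+f_4,\quad C_1+C_2+F_2+F_4+A_1+A_4
$$
are singular and lie in the radical. Modulo them the $U_i$ span, and \eqref{eq:graph} shows that the $U_i$ are non-degenerate and mutually orthogonal. It also gives the assertion on the planes in $U_0$. The description of $\kappa$ follows from
$$
 \kappa(\alpha)=\alpha+(\alpha\cdot M_0)M_1+(\alpha\cdot M_1)M_0 .
$$

The space $K_\cB$ is spanned by $A_2,A_5,s_1,d_i,f_j$. The vector $d_1+f_2+d_2+f_4$ is $\chi$-orthogonal to all of these, so it is zero. Thus $K_\cB$ is the $\chi$-orthogonal sum of the planes $\Span(f_1,f_2)$ and $\Span(f_3,f_4)$ and the lines through $A_2$, $A_5$, $s_1$ and $s_1+d_1+f_2$. The last vector equals $h$ in $\bar K$. This gives $\tau$.
\end{proof}

We record a semiorthogonal decomposition by the sequence of isometries of $\bar K$ attached to its components, writing $\gamma$ for $T_\gamma$. All entries will be involutions. By \eqref{eq:wall}, the following moves are realized by mutations, up to a simultaneous isometry of $\bar K$.
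\begin{itemize}
\item Neighboring entries $(s,t)$ may be replaced by $(sts,s)$ or by $(t,tst)$.
\item The sequence may be permuted cyclically. Indeed, moving the first entry unchanged to the end conjugates all the other entries by it.
\item A \emph{pair} $(\gamma,\gamma)$ passes any entry $t$ with no change on either side, since $T_\gamma^2=1$. It may also pass $t$ and become $(t\gamma,t\gamma)$. So its position is irrelevant, and it may be conjugated by any other entry. We usually list pairs separately.
\end{itemize}

The decomposition \eqref{eq:start} gives the pairs $C_1$ and $C_2$ and the sequence
$$
 (\kappa,b_+,F_1,F_2,F_3,F_4,A_1,A_2+A_3,A_4,\tau).
$$
Replace $(A_2+A_3,A_4)$ by $(A_4,A_2+A_3+A_4)$. Each of $F_1,F_3,A_1,A_4$ now commutes with all entries on its left. Move each of them to the left around the circle and through $\tau$, which replaces it by its image under $\tau$. We obtain
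\begin{equation}\label{eq:core}
 (\kappa,b_+,\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4,l_1,l_2,l_3,\tau),
\end{equation}
where $l_1=A_1+A_2$, $l_2=A_2+A_3+A_4$ and $l_3=A_4+A_5$. The seven vectors $\epsilon_j,l_j$ are mutually orthogonal, and $l_1+l_2+l_3=h$.

Put $\sigma=\sum\epsilon_j$, $f=\sum f_j$ and $w=u+A_2+A_3$. Then $q(w)=1$, $w\cdot l_j=1$ and $w\cdot A_2=w\cdot A_5=0$. Define two vectors with $q=1$ by
$$
 g=w+a_++a_-+f,\qquad p=a_-+\sigma+f .
$$

\begin{lemma}\label{lm:pairs}
The two pairs can be changed into $g$ and $p$ without changing \eqref{eq:core}.
\end{lemma}

\begin{proof}
We use a theorem of Janssen \cite[Theorem 3.8]{Ja}; see also \cite[Theorems 2.3 and 2.7]{Se}. Let $\Delta$ be a basis of a non-degenerate quadratic space over $\bF_2$, with $q=1$ on $\Delta$. Join $\alpha,\beta\in\Delta$ when $\alpha\cdot\beta=1$. If this graph is connected and has an induced subgraph of type $E_6$, then the group generated by the $T_\alpha$, $\alpha\in\Delta$, is transitive on the non-zero vectors with a given value of $q$. The same holds for a spanning set $\Delta$, since the $E_6$ subgraph can be enlarged one vertex at a time to a connected basis.

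The space $U_1$ is the orthogonal sum of the anisotropic planes $\Span(\epsilon_1,\tau\epsilon_2)$ and $\Span(\epsilon_2,\tau\epsilon_1)$, which $\tau$ exchanges. The same applies to $U_2$. With $U_0$ this makes six planes. The group generated by \eqref{eq:core} contains the transvections in all non-zero vectors of these planes. It also contains every $T_{A_i}$, because the transvections in the $l_j$ and $\tau l_j$ generate the Weyl group of the chain $A_1,\dots,A_5$.

Suppose that one pair is $\gamma$, where $\gamma\cdot h=1$ and $\gamma$ has non-zero components in both planes of $U_0$. Let $J$ be the sum of those $U_i$ in which $\gamma$ has a non-zero component. The vectors $\gamma$, $\tau\gamma$, the $A_i$ and the non-zero vectors of the planes in $J$ form a connected spanning set of $J$. It contains an induced $E_6$ with center $\gamma$: take one arm of length two in each plane of $U_0$, and one $A_i$ adjacent to $\gamma$. So if the $J$-component of the other pair is non-zero, we may replace it by any non-zero vector of $J$ with the same value of $q$.

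Apply this first with $\gamma=C_1$, for which $J=U_0\oplus U_1\oplus U_3$. The vector $C_2$ is the sum of $\epsilon_4$ and a non-zero singular vector of $J$, so it can be changed into $b_++b_-+\epsilon_2+\epsilon_4+w$. Taking this vector as $\gamma$ gives $J=\bar K$, and we change $C_1$ into $g$. Taking $\gamma=g$ again gives $J=\bar K$, and we change the other pair into $p$.
\end{proof}

\section{Proof of Theorem \ref{th:counter}}\label{sc:counter}

The remaining moves take place in
$$
 H=U_0\oplus\Span(w,h)\oplus\Span(\sigma,f).
$$
This is an orthogonal sum of three anisotropic planes and the radical $\Span(\sigma,f)$ of $H$, on which $q$ vanishes. On $H$ we have $\tau=T_{a_+}T_h\nu$, where $\nu$ sends $\sigma$ to $\sigma+f$ and fixes $U_0$, $w$, $h$ and $f$.

For $\alpha\in H$, the product $\alpha\cdot\epsilon_j$ is the coefficient of $f$ in $\alpha$, and $\alpha\cdot l_j$ is the coefficient of $w$. Neither depends on $j$. So we can treat
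$$
 \bfE[\alpha]=(\epsilon_1+\alpha,\dots,\epsilon_4+\alpha),\qquad\bfL[\alpha]=(l_1+\alpha,l_2+\alpha,l_3+\alpha)
$$
as blocks. The product of the entries of $\bfE[\alpha]$ sends $\beta\in H$ to $\beta+(\beta\cdot(\epsilon_1+\alpha))\sigma$. The product of the entries of $\bfL[\alpha]$ acts on $H$ as $T_{h+\alpha}$.

\begin{step}
One can reach $(\kappa',\bfE[p],\bfL[0],\tau,c_-)$ with pairs $c_-$ and $g$, where $\kappa'$ is the conjugate of $\kappa$ by $T_{c_-+\sigma}$.
\end{step}

We omit the last two entries $\bfL[0],\tau$ from the notation. The vectors which pass them in this step are orthogonal to the $l_j$. Put $p'=a_++\sigma$, so that $\tau\kappa p=\kappa\tau p=p'$. Insert the pair $p$ and make the moves
\begin{align*}
 (\kappa,b_+,p,p,\bfE[0])&\to(\kappa,p,b_+,\bfE[p],p)\to(\kappa,b_+,\bfE[p],p',p)\\
 &\to(\kappa,p',b_+,\bfE[p],p')\to(\kappa,c_++\sigma,p',p',\bfE[p]).
\end{align*}
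In the second move the first $p$ goes to the left around the circle. In the third the other $p$ goes to the right around the circle. We have used that $p'$ is orthogonal to $p$ and to $\bfE[p]$.

Conjugating the pair $p'$ by $c_++\sigma$, $\tau$ and $\kappa$ in turn changes it into $b_+$, $c_+$ and $c_-$. On the other entries make the moves
$$
 (\kappa,c_++\sigma,\bfE[p])\to(c_-+\sigma,\kappa,\bfE[p])\to(\kappa',c_-+\sigma,\bfE[p])\to(\kappa',\bfE[p],c_-).
$$
Since $c_-$ commutes with $\bfL[0]$ and $\tau$, this completes the step. The classes of the mutated copy of $\cK$ are now spanned by
$$
 k_1=a_++b_-+\sigma,\qquad k_2=c_++c_-,
$$
and $\kappa'(\alpha)=\alpha+(\alpha\cdot k_1)k_2+(\alpha\cdot k_2)k_1$.

\begin{step}
With $v=g+h$ and $g'=w+c_++a_-+\sigma$, one can reach
\begin{equation}\label{eq:final}
 (\kappa',\bfE[p],\bfL[g],v,v,v,g',g',\tau_2),
\end{equation}
where $\tau_2$ belongs to the mutated copy of $\cB$.
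\end{step}

The product of $\bfL[0]$ and $\tau$ fixes $g$. So we can make the moves
$$
 (g,g,\bfL[0],\tau)\to(g,\bfL[g],\tau_1,g)\to(g,g,\bfL[g],\tau_1),
$$
where $\tau_1=T_g\tau T_g$ acts on $H$ as $T_{a_+}T_v\nu$. Since $v\cdot c_-=1$, we can continue with
$$
 (\tau_1,c_-)\to(v+c_-,\tau_1)\to(\tau_2,v+c_-)\to(v,\tau_2).
$$
Here $\tau_2$ is the conjugate of $\tau_1$ by $T_{v+c_-}$, and it acts on $H$ as $T_{a_+}T_{c_-}\nu$. Along the way we conjugate the pair $c_-$ by $\tau_1$ and then by $\tau_2$, which changes it into $v$. Finally we conjugate the pair $g$ by the product of $\bfE[p]$, by $\kappa'$ and by $\tau_2$:
$$
 g\mapsto g+\sigma\mapsto w+b_++b_-+f+\sigma\mapsto g'.
$$
This gives \eqref{eq:final}.

Let $\cB'$ be the last component of the resulting decomposition, and let $\cA'$ be generated by the others. Then $\cB'\cong D^b\coh Y$ by Proposition \ref{pr:start}.

\begin{step}
The category $\cA'$ has no full exceptional collection.
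\end{step}

Up to an isometry, the image $U$ of $K_{\cA'}$ in $\bar K$ is spanned by $k_1,k_2$ and the vectors in \eqref{eq:final}. Their products are as follows.
$$
\begin{array}{c|ccccc}
 &k_1&k_2&\epsilon_j+p&l_j+g,\ v&g'\\ \hline
 k_1&0&0&1&1&0\\
 k_2&0&0&1&0&1\\
 \epsilon_i+p&1&1&0&1&0\\
 l_i+g,\ v&1&0&1&0&0\\
 g'&0&1&0&0&0
\end{array}
$$
The vectors $k_1,k_2$ are singular, and the others have $q=1$. Put $\xi=\epsilon_1+p$. The table shows that
$$
 \epsilon_i+\epsilon_j,\qquad l_j+g+v,\qquad g'+\xi+v+k_1
$$
are singular and lie in the radical of $U$. The quotient $\bar U$ of $U$ by their span is the orthogonal sum of the two anisotropic planes
$$
 \Pi=\Span(\xi,v),\qquad\kappa'\Pi=\Span(\xi+k_1+k_2,\ v+k_2).
$$

A vector of $\bar U$ with non-zero components in both planes is singular. Hence every $\gamma\in U$ with $q(\gamma)=1$ maps into one of the two planes, and $T_\gamma$ preserves each of them. On the other hand, $\kappa'$ exchanges them. By \eqref{eq:wall} and \eqref{eq:final}, the isometry $t_{\cA'}$ is the product of $\kappa'$ and twelve such transvections. So it exchanges the two planes.

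If $\cA'$ had a full exceptional collection, then \eqref{eq:wall} would express $t_{\cA'}$ as a product of transvections $T_\gamma$ with $\gamma\in U$ and $q(\gamma)=1$. It would then preserve each plane. This contradiction proves Theorem \ref{th:counter}. \qed

\end{document}
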